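# Well-Balanced Central Discontinuous Galerkin Schemes with the Minimum Entropy Principle for the Euler Equations under Gravitational Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Tang and Wu constructed well-balanced (WB) central discontinuous Galerkin (CDG) schemes for the Euler equations with gravity and proved that they keep the density and pressure positive. We strengthen positivity to the minimum entropy principle and to fully discrete entropy inequalities, at arbitrary order and in any dimension. The WB property is retained for any given hydrostatic state, including an isentropic one, which lies on the boundary of the invariant region. The CFL conditions involve neither gravity nor the equilibrium. The main tool is a multistep discretization that treats gravity as a Galilean boost and is exactly WB because the source matrix is nilpotent. For smooth periodic flows and degree $k>d/2$, the complete scheme, limiter included, has error $O(\varepsilon h^{k+1})$, where $\varepsilon$ is the distance of the solution from equilibrium. Under a nondegeneracy condition this holds even when the solution attains the entropy bound.

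## 1 Introduction

In $d$ dimensions, an ideal gas in a static field $g=-\nabla\phi$ obeys

$$U_t+\nabla\cdot F(U)=N(g)U,\qquad U=(\rho,m,E)^\top,\qquad N(w)U=(0,\rho w,m\cdot w)^\top. \tag{1.1}$$

Here $u=m/\rho$, $p=(\gamma-1)(E-\frac12\rho|u|^2)$ with $\gamma>1$, $c^2=\gamma p/\rho$, and

$$b\cdot F(U)=(b\cdot u)U+(0,pb,p\,b\cdot u)^\top,\qquad b\in\mathbb R^d.$$

The admissible states form the convex set $G=\{\rho>0,\ p>0\}$. A hydrostatic state $U^s\in G$ has $u^s=0$ and $\nabla p^s=\rho^sg$. A scheme is WB if it keeps $U^s$ fixed.

Physical solutions satisfy more than $U\in G$. Put

$$\pi=p^{1/\gamma},\qquad \Theta=\pi/\rho,\qquad \psi_f=\rho f(\Theta),$$

where $f$ is concave and nondecreasing. The specific entropy is $\gamma\log\Theta$. The functions $\pi$ and $\psi_f$ are concave on $G$, and the $-\psi_f$ are Harten's entropies [6]. Entropy solutions satisfy $\partial_t\psi_f+\nabla\cdot(\psi_fu)\ge0$, with equality for smooth flows. They also obey the minimum entropy principle [19]: a bound $\Theta\ge\Theta_0$ persists in time. Gravity appears in neither statement.

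High-order positivity-preserving WB schemes were obtained by Wu and Xing [21] for DG methods, and by Jiang, Tang and Wu [8] for the CDG methods of [11]. The main results of [8] (Theorems 3.1, 3.2, 4.1 and 4.2 there) concern $d\le2$. They give the WB property and cell averages in $G$. They assume that a special projection of $U^s$ is admissible, and their time step tends to zero with the temperature.

Several later works address entropy. The nodal DG schemes of Liu, Guo, Jiang and Zhang [12] are WB and positive, with a semi-discrete inequality for one entropy and a source-dependent time step. Michel-Dansac and Thomann [16] obtain discrete entropy inequalities for a first-order WB scheme. Farris, Maier and Tovar [5] give a second-order WB scheme for the potential-temperature form of the equations. Without gravity, Zhang and Shu [25] enforce the minimum entropy principle at high order, and Peng, Wu and Xu [17] prove fully discrete entropy inequalities for CDG methods.

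We know of no WB scheme for (1.1) of order above two that is proved to obey the minimum entropy principle. We construct explicit CDG schemes of any order with the following properties.

- They are WB for any given $U^s$, in any dimension, with no projection of $U^s$ (Theorem 3.1).
- They are positive under the CFL condition of [8] with its gravity term removed and its sound speed reduced (Theorem 3.2).
- Under a slightly stronger condition, still free of gravity, they obey the minimum entropy principle. The cell averages satisfy all Harten inequalities, and the full solution satisfies any prescribed finite family of smooth ones (Theorem 3.3).
- Their error for smooth flows is $O(\varepsilon h^{k+1})$ (Theorem 4.1). The WB property is the case $\varepsilon=0$.

Several ingredients are borrowed. We evolve the deviation from equilibrium as in [1], and use the scaling limiter of [23]. The subcell Gauss–Lobatto rule, the discrete entropy balance and its enforcement by scaling follow [17]. Integrating factors [9] have been combined with strong-stability-preserving (SSP) Runge–Kutta methods in [7], and applied to a similar source term in [15].

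Section 2 introduces the time discretization. Section 3 defines the schemes and proves their structural properties. Section 4 contains the error estimate, and Section 5 concludes.

## 2 An integrating factor that preserves hydrostatic states

### 2.1 Notations

The domain is $\mathbb R^d$ or a periodic box. The primal mesh consists of equal boxes with sides $h_1,\dots,h_d$, and $h=\max_i h_i$. The dual mesh is its shift by half a cell in every direction. We write $K$ for a cell of either mesh, and sums over $K$ run over both meshes. The other mesh cuts $K$ into $2^d$ subcells $Q=K\cap K'$.

A discrete function has one component on each mesh. On $K$, the symbol $U$ denotes the component belonging to $K$. The symbol $U'$ denotes the other component, evaluated on each closed subcell $K\cap K'$ from $K'$.

Fix a degree $k\ge0$, and let $L=\lceil(k+3)/2\rceil$ and $\hat\omega=1/(L(L-1))$. We write $\langle\cdot\rangle=\langle\cdot\rangle_K$ for the mean over $K$ computed with the tensor $L$-point Gauss–Lobatto rule on each subcell. This rule is exact for degree $k$ and has end weight $\hat\omega$. Using the same rule on the faces, set

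$$\operatorname{div}_K\mathbf f=\sum_i h_i^{-1}\big(\text{mean of }\mathbf f_i\text{ on the upper }i\text{-face}-\text{mean of }\mathbf f_i\text{ on the lower }i\text{-face}\big).$$

Let $\tau$ be the CDG dissipation parameter, called $\tau_{max}$ in [8]. Put $\beta_i=2\tau/(\hat\omega h_i)$, and let $|\beta|$ be the Euclidean norm of $(\beta_i)$. If $\nu$ runs over the Lobatto nodes of all subcells, with weights $\omega_\nu$, then

$$\langle v\rangle-\tau\operatorname{div}_K\mathbf f=\sum_\nu\omega_\nu(v_\nu-b_\nu\cdot\mathbf f_\nu),\qquad \sum_\nu\omega_\nu=1,\qquad\sum_\nu\omega_\nu b_\nu=0. \tag{2.1}$$

The $i$-th component of $b_\nu$ is $\beta_i$ on the upper $i$-face of $K$, $-\beta_i$ on the lower one, and $0$ elsewhere.

### 2.2 Motivation

In this notation, the condition of [8] on each cell is $\Delta t\le\tau$ and

$$\sum_i\beta_i\max(|u_i|+c)+\tau\max\Big(|\nabla\hat\phi_h|\sqrt{\tfrac{(\gamma-1)\rho}{2p}}\Big)<1, \tag{2.2}$$

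where $\nabla\hat\phi_h$ is a discrete potential gradient.

Apply one forward Euler step of that scheme to a uniform gas at rest. The mean density and energy do not change, while the mean momentum becomes $\Delta t\rho g_h$, where $g_h$ is the mean of $-\nabla\hat\phi_h$. The new pressure is

$$p-\tfrac12(\gamma-1)\rho\,\Delta t^2|g_h|^2.$$

So a gravity term in (2.2) is needed for that step, and the step violates the minimum entropy principle for every $\Delta t>0$ when $g_h\neq0$. The time discretization has to change.

### 2.3 Definition and properties

Since $N(w)^3=0$, the source can be integrated exactly:

$$B(w)U:=e^{N(w)}U=\big(\rho,\ m+\rho w,\ E+m\cdot w+\tfrac12\rho|w|^2\big)^\top.$$

This Galilean boost leaves $\rho$ and $p$ unchanged, and hence every entropy. In a Runge–Kutta method it disturbs the balance, because the first stage maps an equilibrium to $B(\Delta tg)(I-\Delta tN(g))U^s=(I-\frac12\Delta t^2N(g)^2)U^s$. We use instead an SSP multistep formula of order $r\ge2$,

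$$y^n=\sum_{j=1}^J\alpha_j\big(y^{n-j}+\tau_j\dot y^{\,n-j}\big),\qquad\alpha_j,\tau_j\ge0,\qquad\sum_j\alpha_j=1, \tag{2.3}$$

where the ratios $\tau_j/\Delta t$ are fixed.

**Lemma 2.1.** *For every $w\in\mathbb R^d$, $\ \sum_j\alpha_jB(j\Delta t\,w)\big(I-\tau_jN(w)\big)=I$.*

*Proof.* The function $y(t)=e^{(t_n-t)N(w)}$ is a quadratic polynomial in $t$, so (2.3) is exact for it. ∎

Only Section 4 needs a further assumption. Put

$$\varphi(x)=\frac{1-\sum_j\alpha_je^{-jx}}{\sum_j\alpha_j(\tau_j/\Delta t)e^{-jx}}=x+O(x^{r+1}).$$

The assumption is

$$\alpha_1>0,\qquad\operatorname{Re}\varphi(\mathrm i y)>0\ \text{ for small real }y\ne0. \tag{2.4}$$

Shu's third-order formula [18] has $\alpha_1=\frac{16}{27}$, $\tau_1=3\Delta t$, $\alpha_4=\frac{11}{27}$ and $\tau_4=\frac{12}{11}\Delta t$. It satisfies (2.4), since $\varphi(x)=x+\frac3{10}x^4+O(x^5)$. SSP multistep formulas of every order are known to exist [10], and (2.4) can be imposed as well.

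**Lemma 2.2.** *There are formulas (2.3) of arbitrarily high order that satisfy (2.4).*

*Proof.* Let $s$ be a positive multiple of $4$. On polynomials of degree at most $s$, consider the cone generated by the functionals $y\mapsto y(-j)$ and $y\mapsto y'(-j)$, $1\le j\le J$.

We claim that $y\mapsto y(0)$ is an interior point for large $J$. Otherwise separation gives, for arbitrarily large $J$, a polynomial $y_J\neq0$ with $y_J(-j)\ge0$, $y_J'(-j)\ge0$ and $y_J(0)\le0$. After normalization, a subsequence of $y_J(Jt)$ converges to a nonzero polynomial. The limit is nonnegative and nondecreasing on $[-1,0]$ and nonpositive at $0$, which is impossible.

Hence, for small $\epsilon>0$,

$$y(0)-\epsilon y^{(s)}(0)=\sum_j\alpha_j\big(y(-j)+(\tau_j/\Delta t)y'(-j)\big)$$

with all coefficients positive. This formula has order $s-1$, and $\varphi(x)=x+\epsilon'x^s+O(x^{s+1})$ with $\epsilon'>0$. ∎

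## 3 Entropy-bounded WB CDG schemes

Fix a hydrostatic state $U^s$, defined at every point; its density may jump. Fix also a bound $\Theta_0\ge0$ and a finite, possibly empty, set $\mathcal F$ of smooth concave functions $f$ with $f'>0$. Write

$$\psi_0=\pi-\Theta_0\rho,\qquad \mathbf e_E=(0,0,1)^\top,\qquad U_j=U^{n-j},\qquad\theta_j=\tau_j/\tau.$$

The new level $U^n$ is computed on each cell $K$ in four steps.

### 3.1 Cell averages and higher moments

We split gravity into a constant and a remainder:

$$g_K=\frac{\operatorname{div}_K(p^sI)}{\langle\rho^s\rangle},\qquad\tilde g(x)=g(x)-\frac{\langle\rho^sg\rangle}{\langle\rho^s\rangle},\qquad B_j=B(j\Delta t\,g_K).$$

The forward Euler averages without gravity are

$$W_j=(1-\theta_j)\langle U_j\rangle+\theta_jW_j',\qquad W_j'=\langle U_j'\rangle-\tau\operatorname{div}_KF(U_j').$$

The corresponding discrete transport of a scalar function $\psi(U)$ is

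$$\mathcal T_K\psi=\sum_j\alpha_j\Big[(1-\theta_j)\langle\psi(U_j)\rangle+\theta_j\big(\langle\psi(U_j')\rangle-\tau\operatorname{div}_K(\psi u)(U_j')\big)\Big].$$

**Step 1.** Compute

$$\bar U^{\rm lo}=\sum_j\alpha_jB_jW_j,\qquad\bar U^{\rm hi}=\bar U^{\rm lo}+\sum_j\alpha_j\tau_jB_j\langle N(\tilde g)U_j'\rangle. \tag{3.1}$$

Both states have density $\bar\rho=\mathcal T_K\rho$.

**Step 2.** Set $\hat U=U^s+V$, where $V\in[\mathbb P^k(K)]^{d+2}$ is determined by $\langle\hat U\rangle=\bar U^{\rm hi}$ and

$$\int_KV\cdot v=\sum_j\alpha_j\Big[\int_K(U_j-U^s)\cdot v+\tau_j\mathcal A_K(U_j;v)\Big] \tag{3.2}$$

for all $v\in[\mathbb P^k(K)]^{d+2}$ of mean zero. With $\delta F_i=F_i(U')-F_i(U^s)$, the form $\mathcal A_K$ is

$$\mathcal A_K(U;v)=\int_K\Big[\frac{U'-U}{\tau}+N(g)(U'-U^s)\Big]\cdot v+\sum_i\Big[\int_K\delta F_i\cdot\partial_iv-\int_{\partial K}n_i\,\delta F_i\cdot v\Big].$$

These integrals use the tensor $(k+1)$-point Gauss rule on each subcell and subface.

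### 3.2 Limiting procedure

**Step 3.** Let $\ell=\max\{\mathcal T_K\pi,\ \Theta_0\bar\rho\}$. Set $\tilde U=\hat U+q_1\mathbf e_E$, where the constant $q_1\ge0$ is defined by

$$p(\langle\tilde U\rangle)=\max\big\{p(\bar U^{\rm hi}),\ \min\{p(\bar U^{\rm lo}),\ell^\gamma\}\big\}. \tag{3.3}$$

This step can at most undo the pressure change caused by the remainder $\tilde g$. It does nothing when gravity is uniform.

For a subcell $Q\subset K$, let $\mathcal M_Q$ be the set of its Lobatto nodes on the midplanes of $K$. These are the nodes on the faces of the other mesh. Let $\omega_*$ be the total weight of the remaining Lobatto nodes of $Q$, and let $U_Q^*$ be the weighted mean of $U$ over them. We impose three conditions on a function $U$ on $K$.

- **(L1)** $U\in G$ at all Lobatto and Gauss nodes of the subcells and their faces.
- **(L2)** $\omega_*\psi_0(U_Q^*)+2\sum_{\nu\in\mathcal M_Q}\omega_\nu\min\{\psi_0(U_\nu),0\}\ge0$ for every subcell $Q$.
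- **(L3)** $\langle\psi_f(U)\rangle\ge\mathcal T_K\psi_f$ for all $f\in\mathcal F$.

Given (L1), concavity of $\psi_0$ shows that

$$\Theta\ge\Theta_0\text{ at the Lobatto nodes}\ \Longrightarrow\ \text{(L2)}\ \Longrightarrow\ \Theta(\langle U\rangle)\ge\Theta_0. \tag{3.4}$$

Merging interior nodes is an idea from [24]. Here it lets the gain in Jensen's inequality pay for small violations at the nodes of $\mathcal M_Q$.

**Step 4.** Suppose that $\tilde U$ satisfies (L1) and (L2), and that $\tilde U+q_2\mathbf e_E$ satisfies (L3) for some constant $0\le q_2\le\bar\rho\,\Delta t^2\|g\|_\infty^2$. Then set $U^n=\tilde U+q_2\mathbf e_E$ with the smallest such $q_2$. Otherwise set $q_2=0$ and

$$U^n=\langle\tilde U\rangle+\vartheta\big(\tilde U-\langle\tilde U\rangle\big), \tag{3.5}$$

with any $\vartheta\in[0,1)$ for which (L1)–(L3) hold. We show below that $\vartheta=0$ qualifies. By concavity the qualifying values form an interval, so a nearly maximal one can be found by bisection.

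### 3.3 Proofs of the WB, positivity and entropy properties

#### 3.3.1 WB property

**Theorem 3.1.** *If $\Theta(U^s)\ge\Theta_0$ and $U_1=\dots=U_J=U^s$ on both meshes, then $U^n=U^s$.*

*Proof.* By the definition of $g_K$, we have $W_j=(I-\tau_jN(g_K))\langle U^s\rangle$. Also $\langle N(\tilde g)U^s\rangle=0$, because $\langle\rho^s\tilde g\rangle=0$ and $m^s=0$. Lemma 2.1 gives $\bar U^{\rm lo}=\bar U^{\rm hi}=\langle U^s\rangle$, so $q_1=0$.

The right side of (3.2) vanishes, and hence $\tilde U=U^s$. This function satisfies (L1), and (L2) by (3.4). It satisfies (L3) with equality, since $u^s=0$. Step 4 therefore leaves it unchanged. ∎

#### 3.3.2 Properties of admissible states

Put

$$\Gamma=\max\{1,\tfrac{\gamma-1}2\},\qquad\kappa=\tfrac12\big(1+\sqrt{1+4\Gamma/\gamma}\big),\qquad\kappa_0=\sqrt{\tfrac{\gamma-1}{2\gamma}}.$$

For $\gamma=1.4$ these are $\Gamma=1$, $\kappa\approx1.48$ and $\kappa_0\approx0.38$. Part (i) of the next lemma is known [22]. Part (ii) uses the linear representation of the pressure from [20].

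**Lemma 3.1.** *Let $U_\nu\in G$, $\omega_\nu>0$ and $b_\nu\in\mathbb R^d$, with $\sum\omega_\nu=1$ and $\sum\omega_\nu b_\nu=0$. Put*

$$a_\nu=1-b_\nu\cdot u_\nu,\qquad W=\sum_\nu\omega_\nu\big(U_\nu-b_\nu\cdot F(U_\nu)\big).$$

*(i) If $\kappa_0|b_\nu|c_\nu<a_\nu$ for all $\nu$, then $W\in G$.*

*(ii) Suppose in addition that $|b_\nu|c_\nu\le a_\nu-\Gamma\big(b_\nu\cdot(u_W-u_\nu)\big)_+$ for all $\nu$, where $u_W$ is the velocity of $W$. Then*

$$\pi(W)\ge\sum_\nu\omega_\nu a_\nu\pi(U_\nu).$$

*Proof.* We omit the index $\nu$. The state $U-b\cdot F(U)$ has density, velocity and pressure

$$a\rho,\qquad u-\frac{c^2b}{\gamma a},\qquad ap\Big(1-\frac{\kappa_0^2|b|^2c^2}{a^2}\Big). \tag{3.6}$$

Convexity of $G$ gives (i).

For (ii), put

$$y=\frac{b\cdot(u_W-u)}a,\qquad X=1+(\gamma-1)\Big(y+\frac{\gamma|u-u_W|^2}{2c^2}\Big).$$

Take the scalar product of $W$ with $(\frac12|u_W|^2,-u_W,1)$, and note that $a(1-y)=1-b\cdot u_W$. This gives

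$$p(W)=\sum\omega aXp,\qquad\sum\omega a(1-y)=1. \tag{3.7}$$

The hypothesis implies $\Gamma y<1$ and $|y|\le(1-\Gamma y_+)|u-u_W|/c$. By Taylor's formula,

$$(1-y)^{1-\gamma}=1+(\gamma-1)(y+\gamma I),\qquad I=\int_0^y(y-t)(1-t)^{-\gamma-1}\,dt.$$

If $y\le0$, then $I\le y^2/2$. If $y>0$, then

$$I\le(1-y)^{2-2\Gamma}\int_0^y\frac{y-t}{(1-t)^4}\,dt=\frac{y^2(3-2y)}{6(1-y)^{2\Gamma}}\le\frac{y^2}{2(1-\Gamma y)^2}.$$

In both cases $I\le|u-u_W|^2/(2c^2)$, so $X(1-y)^{\gamma-1}\ge1$. Hölder's inequality and (3.7) now yield

$$\sum\omega a\,p^{1/\gamma}\le\sum\omega a\,(Xp)^{1/\gamma}(1-y)^{1-1/\gamma}\le p(W)^{1/\gamma}.\qquad∎$$

#### 3.3.3 Positivity and entropy properties

In the next two theorems, maxima are taken over the values of $U_j'$ at the Lobatto nodes of $K$. The conditions are required for every $K$ and $j$.

**Theorem 3.2.** *Let $\Theta_0=0$ and $\mathcal F=\emptyset$, and let $U_1,\dots,U_J$ satisfy (L1). Assume*

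$$\tau_j\le\tau,\qquad\max\Big(\sum_i\beta_i|u_i|+\kappa_0|\beta|c\Big)<1. \tag{3.8}$$

*Then Step 4 is well defined, $\langle U^n\rangle\in G$, and $U^n$ satisfies (L1).*

*Proof.* By (2.1) and Lemma 3.1(i), $W_j'\in G$. Since $G$ is convex and invariant under boosts, $\bar U^{\rm lo}\in G$. All $a_\nu$ are positive, so $\ell=\mathcal T_K\pi>0$. Then (3.3) gives $\langle\tilde U\rangle\in G$. Conditions (L2) and (L3) add nothing to (L1) here, so $\vartheta=0$ qualifies. ∎

**Theorem 3.3.** *Let $U_1,\dots,U_J$ satisfy (L1) and (L2). Assume*

$$\tau_j\le\tau,\qquad(2\Gamma-1)\max\sum_i\beta_i|u_i|+\kappa|\beta|\max c\le1. \tag{3.9}$$

*Then Step 4 is well defined and $U^n$ satisfies (L1)–(L3). The average $\bar U=\langle U^n\rangle$ has the following properties.*

*(i) It has positive density, and $p(\bar U)^{1/\gamma}\ge\mathcal T_K\pi>0$.*

*(ii) $\Theta(\bar U)\ge\Theta_0$. Moreover, $\Theta(\bar U)$ is at least the minimum of $\Theta(U_j)$ and $\Theta(U_j')$ over $j$ and the Lobatto nodes of $K$.*

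*(iii) $\psi_f(\bar U)\ge\mathcal T_K\psi_f$ for every concave nondecreasing $f$.*

*On a periodic box, for every $f\in\mathcal F$,*

$$\sum_K\langle\psi_f(U^n)\rangle_K\ge\sum_j\alpha_j\sum_K\langle\psi_f(U^{n-j})\rangle_K. \tag{3.10}$$

*Proof.* We first check that Lemma 3.1(ii) applies to $W=W_j'$. Put $\sigma_u=\max\sum_i\beta_i|u_i|$ and $\sigma_c=|\beta|\max c$. Condition (3.9) implies (3.8), and it gives

$$\kappa\sigma_c\le1-\sigma_u\le a_\nu<2.$$

The velocity $u_W$ is a convex combination of the velocities in (3.6). Hence $b_\nu\cdot u_W\le\sigma_u+\sigma_c/(\gamma\kappa)$. Since $1+\Gamma/(\gamma\kappa)=\kappa$, it follows that

$$b_\nu\cdot u_\nu+\Gamma\big(b_\nu\cdot(u_W-u_\nu)\big)_++|b_\nu|c_\nu\le(2\Gamma-1)\sigma_u+\kappa\sigma_c\le1.$$

The lemma and (2.1) therefore give

$$\pi(W_j')\ge\langle\pi(U_j')\rangle-\tau\operatorname{div}_K(\pi u)(U_j'). \tag{3.11}$$

In each subcell $Q$, the nodes with $b_\nu=0$ may be replaced by the single state $(U_j')_Q^*$ with weight $\omega_*$. This does not change $W_j'$. Apply the lemma to the merged family and subtract $\Theta_0\rho(W_j')$. This gives

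$$\psi_0(W_j')\ge\sum_Q\Big[\omega_*\psi_0\big((U_j')_Q^*\big)+\sum_{\nu\in Q,\ b_\nu\neq0}\omega_\nu a_\nu\psi_0(U'_{j,\nu})\Big]\ge0. \tag{3.12}$$

The last inequality follows from $0<a_\nu<2$ and (L2) on the other mesh.

The functions $\pi$ and $\psi_0$ are concave and invariant under $B_j$. Thus (3.11), (3.12) and (3.4) imply

$$\pi(\bar U^{\rm lo})\ge\sum_j\alpha_j\pi(W_j)\ge\mathcal T_K\pi,\qquad\psi_0(\bar U^{\rm lo})\ge0.$$

So $p(\bar U^{\rm lo})\ge\ell^\gamma$, and (3.3) gives $\pi(\langle\tilde U\rangle)\ge\ell$. This proves (i) and the first part of (ii) for $\langle\tilde U\rangle$.

By (2.1), $\mathcal T_K\psi_f=\sum\mu_\nu f(\Theta_\nu)$, where the sum runs over all old Lobatto values and the masses $\mu_\nu\ge0$ do not depend on $f$. They satisfy $\sum\mu_\nu=\bar\rho$ and $\sum\mu_\nu\Theta_\nu=\mathcal T_K\pi$. Hence

$$\Theta(\langle\tilde U\rangle)\ge\bar\rho^{-1}\sum\mu_\nu\Theta_\nu.$$

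This gives the rest of (ii), and (iii) follows from the monotonicity of $f$ and Jensen's inequality.

In particular, the constant $\langle\tilde U\rangle$ satisfies (L1)–(L3), so $\vartheta=0$ qualifies. Adding $q_2\mathbf e_E$ preserves (L1), (L2) and (i)–(iii). Finally, summing (L3) over both meshes cancels the fluxes and the exchange terms, which proves (3.10). ∎

#### 3.3.4 Conservation

The increments $q_1$ and $q_2$ are consistent modifications of the energy source, even at shocks.

**Proposition 3.1.** *Assume the hypotheses of Theorem 3.2 or 3.3.*

*(i) On a periodic box, $\sum_K\langle\rho^n\rangle_K=\sum_j\alpha_j\sum_K\langle\rho^{n-j}\rangle_K$. If $g=0$, the same holds for $m$ and $E$.*

*(ii) Let $g$ be bounded and Lipschitz. If $U^s$ and the old nodal values lie in a fixed compact subset of $G$, then $q_1+q_2=O(h\Delta t)$.*

*Proof.* The new mean density is $\mathcal T_K\rho$, and summation gives the first identity. If $g=0$, then $B_j=I$, $\tilde g=0$ and $q_1=q_2=0$, so $\langle U^n\rangle=\sum_j\alpha_jW_j$. This proves (i).

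For (ii), condition (3.8) gives $\Delta t\le\tau=O(h)$, so $\bar U^{\rm lo}$ is bounded. The nodes with $b_\nu=0$ keep $\bar\rho$ away from zero. Since $\tilde g=O(h)$, we have $\bar U^{\rm hi}-\bar U^{\rm lo}=O(h\Delta t)$. Hence $(\gamma-1)q_1\le|p(\bar U^{\rm lo})-p(\bar U^{\rm hi})|=O(h\Delta t)$. Also $q_2=O(\Delta t^2)$ by definition. ∎

**Remark 3.1.** For Shu's formula, $\tau_j\le\tau$ means $\Delta t\le\tau/3$, with one new evaluation of the spatial operator per step. The three-stage method of [8] at $\Delta t=\tau$ needs the same number of evaluations per unit time.

**Remark 3.2.** The proofs allow variable steps, with $j\Delta t$ replaced by $t_n-t_{n-j}$, provided (2.3) is exact for quadratics. For starting, one may take $J=1$ and $\tau_1=\Delta t$, and replace $B_1$ by $(I-\Delta tN(g_K))^{-1}$. This matrix is the boost followed by a nonnegative energy increment, so Theorems 3.1–3.3 also hold for this first-order variant.

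## 4 An error estimate proportional to the perturbation

Optimal $L^2$ estimates for semi-discrete CDG methods were proved for linear equations in [13] and for scalar nonlinear equations in [14]. Here we must also track the distance from equilibrium and control Steps 3 and 4, which can be active on smooth solutions.

We make the following assumptions throughout this section.

- The box is periodic, $\phi$ and $U^s$ are smooth, and either $\mathcal F=\emptyset$ or $g\not\equiv0$.
- We have $k>d/2$ and $r\ge k+1$, and (2.4) holds.
- The ratios $h_i/h$, $\mu=h/\tau$ and $\lambda=\Delta t/h$ are fixed.
- $U$ solves (1.1) on $[0,T]$ with values in a fixed compact subset of $G$. The deviation $D=U-U^s$ satisfies $\varepsilon:=\|D\|_{C^{k+r+3}}\le M$, with derivatives in space and time.
- For $0\le j<J$, the function $U^j-U^s$ is piecewise $\mathbb P^k$ and $\|U^j-U(t_j)\|\le M\varepsilon h^{k+1}$.

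Here $\|\cdot\|$ is the $L^2$ norm over both meshes. Constants may depend on all the fixed data, but not on $h$ or $\varepsilon$.

**Theorem 4.1.** *For every sufficiently small $\lambda>0$ there are $C,C_1,h_0>0$ with the following property. Let $h\le h_0$, and assume one of two conditions.*

*(a) $\Theta(U)\ge\Theta_0+C_1\varepsilon h^{k+1-d/2}$ everywhere.*

*(b) $\Theta(U)\ge\Theta_0$ everywhere, and there is an integer $l$ with $2l<k+1-d/2$ such that, wherever $\Theta(U)=\Theta_0$, some spatial derivative of $(u,p)$ of order between $1$ and $l$ is nonzero. In this case $h_0$ also depends on $U$ and $\Theta_0$.*

*Then the scaling (3.5) is never used, and*

$$\max_{t_n\le T}\|U^n-U(t_n)\|\le C\varepsilon h^{k+1}.$$

Case (a) covers every smooth solution, with $\Theta_0$ within $O(\varepsilon h^{k+1-d/2})$ of the sharp bound. Case (b) permits the sharp bound itself, even for isentropic flows.

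### 4.1 Stability of the time discretization

The next lemma is a local analogue of Dahlquist's G-stability [3].

**Lemma 4.1.** *Let $(\cdot,\cdot)_n$ be uniformly equivalent inner products on a real Hilbert space that change by $O(\Delta t)$ from one index to the next. Let the operators $Z_n$ satisfy*

$$\|Z_n\|\le\delta,\qquad\|Z_n-Z_{n-1}\|\le C\Delta t,\qquad(Z_ny,y)_n\le C\Delta t\|y\|^2.$$

*Suppose that $\delta$ is small enough, depending only on (2.3) and the equivalence constants. Then solutions of*

$$e^n=\sum_j\alpha_j\Big(I+\frac{\tau_j}{\Delta t}Z_n\Big)e^{n-j}+\Delta t\,R^n$$

*satisfy $\|e^n\|\le C'\big(\max_{j<J}\|e^j\|+\Delta t\sum_{j=J}^n\|R^j\|\big)$ for $t_n\le T$.*

*Proof.* Let $\mathcal C(z)$ be the companion matrix of the scalar recursion. Since $\alpha_j\ge0$ and $\alpha_1>0$, the eigenvalue $1$ of $\mathcal C(0)$ is simple and all others lie in the open unit disc. So near $z=0$ there is an invertible real analytic matrix $P(z)$ with

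$$P\mathcal CP^{-1}=\operatorname{diag}(\zeta(z),\mathcal C_1(z)),\qquad\|\mathcal C_1(0)\|<1,\qquad\zeta(\varphi(x))=e^x.$$

By (2.4), $\varphi(x)+\varphi(-x)=(-1)^sx^{2s}\varrho(x^2)$ for some $s\ge2$ and some analytic $\varrho$ with $\varrho(0)>0$. Define $\sigma$ by $\sigma(\varphi(x))=x^s\sqrt{\varrho(x^2)}$.

With $z=\varphi(x)$ and $w=\varphi(x')$, the function $z+w-\sigma(z)\sigma(w)$ vanishes on $x+x'=0$. It is therefore divisible by $e^{x+x'}-1$:

$$z+w-\sigma(z)\sigma(w)=\big(\zeta(z)\zeta(w)-1\big)\sum_{a,b\ge0}H_{ab}z^aw^b,\qquad H_{00}=1.$$

Put $[y]_n^2=\sum H_{ab}(Z_n^ay,Z_n^by)_n$. For small $\delta$ this defines a uniformly equivalent norm, and the last identity gives

$$[\zeta(Z_n)y]_n^2-[y]_n^2=2(Z_ny,y)_n-\|\sigma(Z_n)y\|_n^2\le C\Delta t\|y\|^2.$$

For a vector $\mathbf y$ of $J$ levels, write $P(Z_n)\mathbf y=(y_1,y_2)$ and set $\mathcal N_n(\mathbf y)^2=[y_1]_n^2+\|y_2\|_n^2$. For small $\delta$, the operator $\mathcal C_1(Z_n)$ is a contraction. Also $\mathcal N_n$ depends Lipschitz continuously on $Z_n$ and on the inner product. Hence

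$$\mathcal N_n(\mathcal C(Z_n)\mathbf y)\le(1+C\Delta t)\,\mathcal N_{n-1}(\mathbf y),$$

and iteration proves the lemma. ∎

### 4.2 The linearized operator and a comparison function

Let $A_i=F_i'(U)$, and let $A_0$ be the Hessian of $-\rho\log\Theta$ at $U$. Then $A_0$ is positive definite and each $A_0A_i$ is symmetric [6]. Define $\mathcal L(t)$ on pairs $e=(e^C,e^D)$ of piecewise polynomials by

$$\int_K\mathcal Le\cdot v=\frac1\tau\int_K(e'-e)\cdot v+\sum_i\Big[\int_KA_ie'\cdot\partial_iv-\int_{\partial K}n_iA_ie'\cdot v\Big], \tag{4.1}$$

with exact integrals.

On the right side, replace $v$ by $A_0e$ and $\partial_iv$ by $A_0\partial_ie$. Sum over $K$ and integrate by parts on each subcell. Every subface lies on a face of exactly one mesh, so the boundary terms cancel. The result is

$$-\frac1\tau\int(e^C-e^D)\cdot A_0(e^C-e^D)-\sum_i\int e^C\cdot\partial_i(A_0A_i)\,e^D. \tag{4.2}$$

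Let $x_K$ be the center of $K$, and put $(e,v)_n=\sum_K\int_Ke\cdot A_0(x_K,t_n)v$. By inverse inequalities, freezing $A_0$ on each cell changes the above sum by $O(\|e\|^2)$. Therefore

$$(\mathcal L(t_n)e,e)_n\le C\|e\|^2,\qquad\|\mathcal L(t)\|+\|\partial_t\mathcal L(t)\|\le C/h.$$

So Lemma 4.1 applies to $Z_n=\Delta t\,\mathcal L(t_n)$ when $\lambda$ is small.

The next construction adapts the shifted projection of [13].

**Lemma 4.2.** *There is a piecewise $\mathbb P^k$ function $Y(t)=D(t)+O(\varepsilon h^{k+1})$ such that Steps 1 and 2, applied to the data $U^s+Y(t_{n-j})$, give*

$$\hat U=U^s+Y(t_n)+O(\varepsilon h^{k+2}).$$

*For the exact data $U(t_{n-j})$, and for $\psi=\pi$ or $\psi=\psi_f$ with $f\in\mathcal F$,*

$$\bar U^{\rm hi}=\langle U(t_n)\rangle+O(\varepsilon h^{k+2}),\qquad\mathcal T_K\psi=\langle\psi(U(t_n))\rangle+O(\varepsilon h^{k+2}). \tag{4.3}$$

*All bounds are in the maximum norm.*

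*Proof.* **The cell problem.** Use the variable $\xi=(x-x_K)/h$ in the reference cell $\hat K$. For a function $\chi$ on $\hat K$, let $\chi'$ be its periodic extension shifted by half a period in every direction. Let $\hat a(\chi,v)$ be the right side of (4.1) on $\hat K$, with $1/\tau$ replaced by $\mu$ and the $A_i$ frozen at $(x_K,t)$. The computation leading to (4.2) gives

$$\hat a(\chi,A_0\chi)=-\frac\mu2\int_{\hat K}(\chi-\chi')\cdot A_0(\chi-\chi').$$

If $\chi=\chi'$ for a polynomial $\chi$, then its periodic extension is a single polynomial, and hence constant. So $\hat a$ is nondegenerate on the mean-zero elements of $[\mathbb P^k]^{d+2}$.

Let $\Pi=\sum_{|\iota|=k+1}\partial^\iota D(x_K,t)\,\xi^\iota/\iota!$. Choose the mean-zero $\chi\in[\mathbb P^k]^{d+2}$ such that $\Xi=\chi-\Pi$ satisfies $\hat a(\Xi,v)=0$ for all mean-zero $v\in[\mathbb P^k]^{d+2}$. As a function of $(x_K,t)$, $\chi$ has $C^{r+2}$ norm $O(\varepsilon)$.

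Define $Y$ on $K$ as the degree-$k$ Taylor polynomial of $D$ at $x_K$ plus $h^{k+1}\chi$. Then, on $K$,

$$Y-D=h^{k+1}\Xi+O(\varepsilon h^{k+2}),\qquad Y'-D=h^{k+1}\Xi'+O(\varepsilon h^{k+2}). \tag{4.4}$$

Moreover $\partial_t(Y-D)=O(\varepsilon h^{k+1})$, and the time derivatives of $Y$ up to order $r+1$ are $O(\varepsilon)$.

**Higher moments.** Let $v$ have mean zero and $|v|\le1$. The function $F(U)-F(U^s)$ has $C^{k+2}$ norm $O(\varepsilon)$, and the Gauss rule is exact for degree $2k+1$. Thus

$$\mathcal A_K(U;v)=\int_K\partial_tD\cdot v+O(\varepsilon h^{k+1}|K|).$$

By (4.4), replacing $U$ by $U^s+Y$ adds $h^k|K||\hat K|^{-1}\hat a(\Xi,v)=0$, up to an error of the same size. The truncation error of (2.3) for $Y$ is $O(\varepsilon h^{r+1})$. So $Y$ satisfies (3.2) up to $O(\varepsilon h^{k+2}|K|)$.

**Averages.** Subtracting the equilibrium identity of Theorem 3.1 from (3.1) gives

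$$\bar U^{\rm hi}-\langle U^s\rangle=\sum_j\alpha_jB_j\big[\langle V_j\rangle+\tau_j\Lambda(V_j)\big],\qquad V_j=U_j-U^s, \tag{4.5}$$

where

$$\Lambda(V)=\tau^{-1}\langle V'-V\rangle-\operatorname{div}_K\big(F(U^s+V')-F(U^s)\big)+\langle N(\tilde g)V'\rangle.$$

The identity $\operatorname{div}_K\mathbf f=\langle\nabla\cdot\mathbf f\rangle$ holds for polynomials of degree $k+1$. Hence

$$\operatorname{div}_K\mathbf f=\langle\nabla\cdot\mathbf f\rangle+O(h^{k+1}\|\mathbf f\|_{C^{k+2}}). \tag{4.6}$$

In particular $g_K+\tilde g=g+O(h^{k+1})$. For $V=D$ we obtain

$$\partial_t\langle V\rangle=N(g_K)\langle V\rangle+\Lambda(V)+O(\varepsilon h^{k+1}).$$

This also holds for $V=Y$. Indeed, the terms of order $h^k$ from (4.4) vanish, because $\Xi'$ has the same Lobatto mean as $\Xi$ and has equal traces on opposite faces. Now apply (2.3) to $t\mapsto B((t_n-t)g_K)\langle V(t)\rangle$ and compare with (4.5). This proves both assertions about $\bar U^{\rm hi}$.

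Finally, $\partial_t(\psi(U)-\psi(U^s))+\nabla\cdot(\psi u)=0$, and both $\psi(U)-\psi(U^s)$ and $\psi u$ have $C^{k+r+3}$ norm $O(\varepsilon)$. The second formula in (4.3) follows from (4.6) and (2.3). ∎

### 4.3 Proof of Theorem 4.1

Put $e^j=U^j-U^s-Y(t_j)$. Assume inductively that (3.5) has not been used and that $\|e^j\|\le C_0\varepsilon h^{k+1}$ for $j<n$. Then these $e^j$ are piecewise polynomials. Define

$$\eta_K=\varepsilon h^{k+1}+\max_{1\le j\le J}\sup_K\big(|e^{n-j}|+|(e^{n-j})'|\big).$$

For small $h$, inverse inequalities give

$$\eta_K\le C(1+C_0)\varepsilon h^{k+1-d/2}\le h. \tag{4.7}$$

The constants in the $O(\cdot)$ terms below use only $\eta_K\le h$, so they do not depend on $C_0$.

**Steps 1 and 2.** At each old level, on $K$,

$$F_i(U^s+Y'+e')-F_i(U^s+Y')=A_i(x_K,t_n)e'+O(h\eta_K).$$

Both quadrature rules are exact for the terms with frozen coefficients. The source terms carry a factor $\Delta t$, and $B_j=I+O(\Delta t)$. Lemma 4.2 therefore yields

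$$\hat U-U^s-Y(t_n)=\sum_j\alpha_j\big(I+\tau_j\mathcal L(t_n)\big)e^{n-j}+O(h\eta_K). \tag{4.8}$$

In particular $\hat U=U(t_n)+O(\eta_K)$, so $\hat U$ satisfies (L1) for small $h$.

**The entropy defect.** Let $\psi$ be as in (4.3), and put $U_0=U(x_K,t_n)$. Passing from exact to numerical data changes the nodal values by $O(\eta_K)$, and all of them stay within $O(h)$ of $U_0$. Write $\psi_U$ for the gradient of $\psi$. Since $(\psi u_i)_U=\psi_UF_i'$, the change in $\mathcal T_K\psi$ equals $\psi_U(U_0)$ times the change in $\bar U^{\rm hi}$, up to $O(h\eta_K)$. With (4.3), this gives

$$\begin{aligned}\mathcal T_K\psi&=\langle\psi(U(t_n))\rangle+\psi_U(U_0)\langle\hat U-U(t_n)\rangle+O(h\eta_K)\\&=\langle\psi(\hat U)\rangle+O(h\eta_K).\end{aligned}\tag{4.9}$$

**Condition (L2).** In case (a), choose $C_1$ large in terms of $C_0$. Then $\Theta(\hat U)\ge\Theta_0$ at all nodes by (4.7), and (L2) follows from (3.4).

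In case (b), consider first the exact solution on a subcell $Q$. Let $\langle\cdot\rangle_*$ and $\operatorname{Var}_*$ be the weighted mean and variance over the nodes that define $U_Q^*$. Formula (3.7) with $b=0$ gives

$$p(U_Q^*)=\big\langle p+\tfrac12(\gamma-1)\rho|u-u(U_Q^*)|^2\big\rangle_*.$$

On compact intervals of $(0,\infty)$, the function $p^{1/\gamma}$ is uniformly increasing and uniformly concave. Hence, for some $c_1>0$,

$$\psi_0(U_Q^*)\ge\langle\psi_0(U)\rangle_*+c_1\operatorname{Var}_*(u,p).$$

By compactness, $\psi_0(U)+\sum_{1\le|\iota|\le l}|\partial^\iota(u,p)|$ has a positive lower bound. The nodes form a tensor grid with $L-1\ge l+1$ points in each direction, so they determine polynomials of degree $l$. Taylor expansion then shows that either $\langle\psi_0(U)\rangle_*$ or $h^{-2l}\operatorname{Var}_*(u,p)$ is bounded below for small $h$.

Thus the left side of (L2) is at least $c_2h^{2l}$ for the exact solution, with $c_2>0$. It depends Lipschitz continuously on the nodal values, and $\eta_K=o(h^{2l})$ by (4.7). So $\hat U$ satisfies (L2).

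**Steps 3 and 4.** By (3.4), $\pi(\bar U^{\rm hi})\ge\Theta_0\bar\rho$. By Jensen's inequality and (4.9), $\pi(\bar U^{\rm hi})\ge\mathcal T_K\pi-Ch\eta_K$. Hence $q_1=O(h\eta_K)$.

For $f\in\mathcal F$, the derivative $\partial_E\psi_f$ is bounded below on compact subsets of $G$. So (4.9) shows that (L3) is reached with $q_2=O(h\eta_K)$. By (4.7) this is $o(h^2)$, which lies in the permitted range when $g\not\equiv0$. If $\mathcal F=\emptyset$, then $q_2=0$. In either case (3.5) is not used at level $n$.

**Conclusion.** Adding $(q_1+q_2)\mathbf e_E$ to (4.8) gives the recursion of Lemma 4.1 with $|R^n|\le C\eta_K$ on $K$. By equivalence of norms on polynomials,

$$\|R^n\|\le C\Big(\varepsilon h^{k+1}+\sum_{j=1}^J\|e^{n-j}\|\Big).$$

Lemma 4.1 and Gronwall's inequality give $\|e^n\|\le C_2\varepsilon h^{k+1}$, where $C_2$ is independent of $C_0$ and also covers the starting levels. Choose $C_0=C_2$, then $C_1$, and then $h_0$. This closes the induction. Since $Y-D=O(\varepsilon h^{k+1})$, the theorem follows. ∎

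**Remark 4.1.** If $\mu$ is large and $\lambda$ is then taken small, condition (3.9) holds along this numerical solution. The starting levels satisfy (L1) and (L2) by the argument above. Theorems 3.3 and 4.1 then apply together.

## 5 Conclusions

Treating the mean gravity in each cell as a Galilean boost inside an SSP multistep formula leaves every entropy unchanged and preserves hydrostatic states exactly. This yields WB CDG schemes of any order that obey the minimum entropy principle and fully discrete entropy inequalities under gravity-free CFL conditions. For smooth flows, their error is proportional to the perturbation from equilibrium.

Some limitations remain.

- The constants in (3.8) and (3.9) are not claimed to be optimal. The decompositions of [2] may improve them.
- As in [4, 8, 21], the equilibrium must be known. The total energy $E+\rho\phi$ is not conserved exactly.
- Theorem 4.1 assumes periodicity and a sufficiently small Courant number. With the sharp bound $\Theta_0=\min\Theta(U)$, it does not cover flows whose velocity and pressure are too flat at a point of minimal entropy.
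- The work is analytical, and no numerical experiments are reported.

## References

1. J. P. Berberich, P. Chandrashekar, C. Klingenberg, High order well-balanced finite volume methods for multi-dimensional systems of hyperbolic balance laws, *Comput. Fluids* 219 (2021).
2. S. Cui, S. Ding, K. Wu, On optimal cell average decomposition for high-order bound-preserving schemes of hyperbolic conservation laws, *SIAM J. Numer. Anal.* 62 (2024).
3. G. Dahlquist, G-stability is equivalent to A-stability, *BIT* 18 (1978).
4. J. Du, Y. Yang, F. Zhu, Well-balanced positivity-preserving high-order discontinuous Galerkin methods for Euler equations with gravitation, *J. Comput. Phys.* 505 (2024).
5. C. Farris, M. Maier, E. J. Tovar, Well-balanced second-order approximation of the compressible atmospheric Euler equations, arXiv:2606.19764.
6. A. Harten, On the symmetric form of systems of conservation laws with entropy, *J. Comput. Phys.* 49 (1983).
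7. L. Isherwood, Z. J. Grant, S. Gottlieb, Strong stability preserving integrating factor Runge–Kutta methods, *SIAM J. Numer. Anal.* 56 (2018).
8. H. Jiang, H. Tang, K. Wu, Positivity-preserving well-balanced central discontinuous Galerkin schemes for the Euler equations under gravitational fields, *J. Comput. Phys.* 463 (2022); arXiv:2207.09398.
9. J. D. Lawson, Generalized Runge–Kutta processes for stable systems with large Lipschitz constants, *SIAM J. Numer. Anal.* 4 (1967).
10. H. W. J. Lenferink, Contractivity preserving explicit linear multistep methods, *Numer. Math.* 55 (1989).
11. Y. Liu, C.-W. Shu, E. Tadmor, M. Zhang, Central discontinuous Galerkin methods on overlapping cells with a nonoscillatory hierarchical reconstruction, *SIAM J. Numer. Anal.* 45 (2007).
12. Y. Liu, W. Guo, Y. Jiang, M. Zhang, Structure-preserving nodal DG method for the Euler equations with gravity: well-balanced, entropy stable, and positivity preserving, *J. Comput. Phys.* 537 (2025); Part II, arXiv:2507.21948.
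13. Y. Liu, C.-W. Shu, M. Zhang, Optimal error estimates of the semidiscrete central discontinuous Galerkin methods for linear hyperbolic equations, *SIAM J. Numer. Anal.* 56 (2018).
14. M. Jiao, Y. Jiang, C.-W. Shu, M. Zhang, Optimal error estimates to smooth solutions of the central discontinuous Galerkin methods for nonlinear scalar conservation laws, *ESAIM Math. Model. Numer. Anal.* 56 (2022).
15. A. K. Meena, R. Kumar, P. Chandrashekar, Positivity-preserving finite difference WENO scheme for ten-moment equations with source term, *J. Sci. Comput.* 82 (2020).
16. V. Michel-Dansac, A. Thomann, Towards a fully well-balanced and entropy-stable scheme for the Euler equations with gravity: general equations of state, *Comput. Fluids* (2025), 106853.
17. M. Peng, K. Wu, J. Xu, A unified high-order central discontinuous Galerkin framework with fully discrete multi-entropy stability, bound preservation, and oscillation elimination, arXiv:2611.41072.
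18. C.-W. Shu, Total-variation-diminishing time discretizations, *SIAM J. Sci. Stat. Comput.* 9 (1988).
19. E. Tadmor, A minimum entropy principle in the gas dynamics equations, *Appl. Numer. Math.* 2 (1986).
20. K. Wu, C.-W. Shu, Geometric quasilinearization framework for analysis and design of bound-preserving schemes, *SIAM Rev.* 65 (2023).
21. K. Wu, Y. Xing, Uniformly high-order structure-preserving discontinuous Galerkin methods for Euler equations with gravitation: positivity and well-balancedness, *SIAM J. Sci. Comput.* 43 (2021).
22. X. Zhang, On positivity-preserving high order discontinuous Galerkin schemes for compressible Navier–Stokes equations, *J. Comput. Phys.* 328 (2017).
23. X. Zhang, C.-W. Shu, On positivity-preserving high order discontinuous Galerkin schemes for compressible Euler equations on rectangular meshes, *J. Comput. Phys.* 229 (2010).
24. X. Zhang, C.-W. Shu, Maximum-principle-satisfying and positivity-preserving high-order schemes for conservation laws: survey and new developments, *Proc. R. Soc. A* 467 (2011).
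25. X. Zhang, C.-W. Shu, A minimum entropy principle of high order schemes for gas dynamics equations, *Numer. Math.* 121 (2012).
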